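\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title{Special presentations with an arbitrary regular symmetry group:\\ classification and largeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chinyere and Williams classified the cyclic presentations whose star graph components are generalized polygons. They showed that at most two of the resulting groups fail to be SQ-universal, and left $G_4(x_0^2x_1^{-1}x_2)$ unresolved. We show that this group is virtually an arithmetic lattice in characteristic $3$ and is just-infinite. We also extend the classification from cyclic symmetry to an arbitrary finite symmetry group acting regularly on the generators. When the relators form one orbit, exactly two of the groups in this wider class are not SQ-universal, and all the others are large. The extension rests on a new result in finite geometry, which implies that the incidence graph of a finite thick generalized hexagon is never a Cayley graph.
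\end{abstract}

\section{Introduction}

Let $P=\langle X\mid R\rangle$ be a finite presentation with cyclically reduced relators. Let $\tilde R$ be the set of cyclic permutations of the relators and their inverses. The \emph{star graph} $\Gamma$ of $P$ has the \emph{letters} $X\cup X^{-1}$ as vertices. It has one edge joining $x$ to $y$ for each pair $\{xy^{-1}u,\;yx^{-1}u^{-1}\}\subseteq\tilde R$. We call $P$ \emph{concise} (or non-redundant) if no relator is a cyclic permutation of another relator or of the inverse of another relator. In a concise presentation, a relator whose root has length $\ell$ contributes $\ell$ edges.

Let $m\ge2$ and $k\ge3$, with $k\ge4$ if $m=2$. Following \cite{EV,CW22}, $P$ is \emph{$(m,k,\nu)$-special} if all relators have length $k$ and $\Gamma$ has $\nu$ isomorphic components, each the incidence graph of a thick generalized $m$-gon. This means that each component is bipartite, with diameter $m$, girth $2m$ and all degrees at least $3$. The cases $(m,k)=(3,3),(2,4)$ are called \emph{Euclidean}.

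Let $A$ be a finite group with identity $e$, acting on $X=\{x_a:a\in A\}$ by $g\cdot x_a=x_{ga}$. We call $P$ \emph{$A$-homogeneous} if $\tilde R$ is $A$-invariant. The basic example is
\[
P_A(w)=\langle x_a\ (a\in A)\mid g\cdot w\ (g\in A)\rangle ,
\]
which defines a group $G_A(w)$. For $A=\Z_n$ these are the cyclic presentation $P_n(w)$ and the cyclically presented group $G_n(w)$.

A group is \emph{large} if a finite index subgroup maps onto the free group $F_2$. It is \emph{SQ-universal} if every countable group embeds in one of its quotients. It is \emph{just-infinite} if it is infinite and all its proper quotients are finite. Large groups are SQ-universal. Countable just-infinite groups are not, since there are uncountably many finitely generated groups. Throughout,
\[
H=G_4(x_0^2x_1^{-1}x_2).
\]

\subsection*{Previous results}

Chinyere and Williams \cite{CW22} classified the concise special cyclic presentations. They showed that $m\in\{2,3\}$ and that the groups are SQ-universal with at most two exceptions. One is $G_7(x_0x_1x_3)$, which is just-infinite by \cite{EV}. The other possible exception is $H$, which they left unresolved. They also left open whether $G_8(x_0x_1x_6x_1)$ and $G_8(x_0x_1x_4x_3)$ contain $F_2\times F_2$. In \cite{CW23} they classified the redundant special cyclic presentations, and showed that these are never Euclidean and define large groups.

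Edjvet and Vdovina \cite[Problem 2]{EV} asked which special presentations define large groups. Partial answers are given in \cite{CW22,CW23} and, for one-relator presentations, by Amoako, Chinyere and Bainson \cite{ACB}. Ashcroft \cite{Ash} proved virtual specialness for the groups acting simply transitively on triangular buildings whose links are the smallest generalized quadrangle.

In finite geometry, Swartz \cite{Sw} showed that a generalized quadrangle of order $(s,s)$ with a group regular on both points and lines has $s$ even. Feng \cite{Fe} excluded point-regular groups on such quadrangles when $s$ is even. For hexagons, van Dam and Jazaeri \cite{DJ} showed that the incidence graph can be a Cayley graph only if $6\mid s$ and $5\nmid s+1$.

\subsection*{New results}

Our main theorem settles the unresolved case, strengthens SQ-universality to largeness, and allows any finite group in place of $\Z_n$.

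\begin{main}\label{A}
Let $A$ be any finite group and suppose that $P_A(w)$ is $(m,k,\nu)$-special. Then exactly one of the following holds:
\begin{enumerate}
\item[(i)] $G_A(w)$ is large;
\item[(ii)] $A\cong\Z_7$ and $G_A(w)\cong G_7(x_0x_1x_3)$;
\item[(iii)] $A\cong\Z_4$ and $G_A(w)\cong H$.
\end{enumerate}
The group $H$ has a subgroup of index $2$ that is an $S$-arithmetic group defined by a quaternion algebra over $\F_3(T)$. Every finite index subgroup of $H$ is just-infinite. In particular, $H$ is not SQ-universal.
\end{main}

For an $A$-homogeneous presentation we define multisets $\cA,\cB,\cQ$ of elements of $A$. The multiplicity of $a$ in them is the number of edges joining $x_e$ to $x_a$, joining $x_e^{-1}$ to $x_a^{-1}$, and joining $x_e$ to $x_a^{-1}$, respectively.

If $P_A(w)$ is concise and $w$ is not a proper power, these multisets are read off from the cyclic subwords of $w$. Each $x_gx_h^{-1}$ contributes both $g^{-1}h$ and $h^{-1}g$ to $\cA$. Each $x_g^{-1}x_h$ contributes the same two elements to $\cB$. Each $(x_gx_h)^{\pm1}$ contributes $g^{-1}h$ to $\cQ$.

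A subset $D$ of a finite group $B$ is a \emph{planar difference set} if every non-identity element of $B$ is uniquely of the form $d_1d_2^{-1}$ with $d_1,d_2\in D$.

\begin{main}\label{B}
\textup{(1)} A homogeneous $(m,k,\nu)$-special presentation, with any number of orbits of relators, has $m\in\{2,3\}$. The components that occur are exactly the graphs $K_{d,d}$ with $d\ge3$ and the incidence graphs of finite projective planes having a point-regular collineation group. Each of them occurs for some $P_A(w)$.

\textup{(2)} Suppose that $P_A(w)$ is concise and that $w$ has length $k\ge3$ (with $k\ge4$ if $m=2$) and is not a proper power. Then $P_A(w)$ is $(m,k,\nu)$-special if and only if one of the following holds for some $q\in A$ and some subgroups $B,C,B',C'$ of $A$. The equalities are equalities of multisets.
\begin{enumerate}
\item[(a)] $m=3$, $\cA=\cB=\emptyset$ and $\cQ=Dq$, where $D$ is a planar difference set in $B$ and $[A:B]=\nu$.
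\item[(b)] $m=2$, $\cA=\cB=\emptyset$ and $\cQ=Bq$, where $[A:B]=\nu$.
\item[(c)] $m=2$, $\cA=B\setminus C$, $\cB=q^{-1}(B\setminus C)q$ and $\cQ=Cq$, where $[A:B]=\nu$ and $[B:C]=2$.
\item[(d)] $m=2$, $\cA=B\setminus C$, $\cB=B'\setminus C'$ and $\cQ=\emptyset$, where $[A:B]=[A:B']=\nu/2$ and $[B:C]=[B':C']=2$.
\end{enumerate}
\end{main}

The proof that $m\le3$ in \cite{CW22} constructs short cycles using the commutativity of $\Z_n$. We replace it with the following theorem, whose new content is the case of hexagons.

\begin{main}\label{C}
\textup{(1)} A finite thick generalized hexagon of order $(s,s)$ with $s$ even has no point-regular collineation group.

\textup{(2)} Suppose a group of automorphisms of the incidence graph of a finite thick generalized $m$-gon acts freely on the vertices, with at most two orbits. Then $m\le3$. In particular, for $m\ge4$ this graph is never a Cayley graph.
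\end{main}

The next result needs no symmetry. Part (2) is a standard application of Agol's theorem.

\begin{main}\label{D}
Let $G$ be defined by an $(m,k,\nu)$-special presentation.

\textup{(1)} If $\nu\ge2$, then $G$ is large.

\textup{(2)} If $k\ge4$ and $(m,k)\ne(2,4)$, then $G$ is large and linear.
\end{main}

Finally we answer the other question left open in \cite{CW22}.

\begin{main}\label{E}
None of $H$, $G_8(x_0x_1x_6x_1)$ and $G_8(x_0x_1x_4x_3)$ contains $F_2\times\Z$, so none contains $F_2\times F_2$. Moreover, every group defined by a special cyclic presentation is residually finite.
\end{main}

We use the following list from \cite[Sections 3, 5, 6]{CW22} and \cite{CW23}. A Euclidean special cyclic presentation is a disjoint union of copies of a single cyclic presentation, whose parameters $(m,k,\nu)$ and group are among these.
\begin{enumerate}
\item[(L1)] $(3,3,1)$: the group $G_7(x_0x_1x_3)$.
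\item[(L2)] $(3,3,3)$: the group $G_{21}(x_0x_1x_5)$, which is commensurable with the free product of three copies of $G_7(x_0x_1x_3)$.
\item[(L3)] $(2,4,1)$: the group $H$, or one of five groups that have a direct product of two non-abelian free groups as a finite index subgroup. One of the five is $G_4(x_0x_1^{-1}x_0x_1)$.
\item[(L4)] $(2,4,2)$: the groups $G_8(x_0x_1x_4x_1)$, $G_8(x_0x_1x_6x_1)$ and $G_8(x_0x_1x_4x_3)$.
\item[(L5)] $(2,4,\nu)$ with $\nu\ge2$: groups commensurable with the free product of $\nu$ copies of $F_2\times F_2$.
\end{enumerate}

\section{Free actions on generalized polygons}

Consider a generalized $m$-gon of order $(s,s)$, where $s\ge2$ and $m\in\{4,6\}$. It has $v=1+s+\dots+s^{m-1}$ points and equally many lines. Let $N$ be its point-line incidence matrix, and put $M=NN^{\mathsf T}$. Then $M-(s+1)I$ is the adjacency matrix of the collinearity graph. By \cite[\S6.5]{BCN}, $M$ has the simple eigenvalue $(s+1)^2$ on the constant functions, and its other eigenvalues form the set
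\[
\Theta=\{0,2s\}\quad(m=4),\qquad \Theta=\{0,s,3s\}\quad(m=6).
\]
For $\theta\in\Theta$, let $\chi_\theta$ be the character of the collineation group on the $\theta$-eigenspace. This space is defined over $\mathbb Q$, so $\chi_\theta$ takes integer values.

The case $m=6$ of the next proposition is Theorem~\ref{C}(1). The case $m=4$ is Feng's theorem \cite{Fe}.

\begin{prop}\label{even}
If $s$ is even, no collineation group is regular on the points.
\end{prop}

\begin{proof}
Suppose that $J$ is such a group. Write $|J|=v=n_1n_2$, where
\[
n_1=s^{m/2}+1,\qquad n_2=1+s+\dots+s^{m/2-1}.
\]
Both numbers are odd and $n_1=(s-1)n_2+2$. Hence they are coprime and $n_1>n_2$. Put $\theta=2s$ if $m=4$, and $\theta=s$ if $m=6$. Then $(s+1)^2-\theta$ equals $n_1$ or $n_2$, respectively.

Let $r$ be a prime dividing $v$. Then $r\nmid 2s$, so $\theta$ is not congruent modulo $r$ to any other element of $\Theta$. Let $f_1=\prod(t-\lambda)$, the product being over the distinct eigenvalues $\lambda$ of $M$ with $\lambda\equiv\theta\pmod r$. Let $f_2$ be the same product over the remaining eigenvalues. These two polynomials generate the unit ideal of $\Z_{(r)}[t]$, and $f_1(M)f_2(M)=0$. Hence $\ker f_1(M)$ is a direct summand of the permutation module on the points over $\Z_{(r)}$. That module is the free module $\Z_{(r)}[J]$, so the summand is projective. Its character therefore vanishes on all elements of order divisible by $r$ \cite[\S16.2, Theorem 36]{Se}.

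This character is $1+\chi_\theta$ if $r$ divides $(s+1)^2-\theta$, and it is $\chi_\theta$ otherwise. So, whenever $r$ divides the order of $g\in J$,
\[
\chi_\theta(g)=\begin{cases}-1&\text{if } r\mid (s+1)^2-\theta,\\ \phantom{-}0&\text{otherwise.}\end{cases}
\]
It follows that no element of $J$ has order divisible both by a prime factor of $n_1$ and by a prime factor of $n_2$.

Since $|J|$ is odd, $J$ is solvable \cite{FT}. A minimal normal subgroup $U$ has prime power order, which divides one of $n_1,n_2$. Let $L$ be a Hall subgroup whose order is the other of these numbers. By the previous paragraph, $L$ acts freely by conjugation on $U\setminus\{1\}$. Thus $|L|$ divides $|U|-1$. Since $n_1>n_2$, we must have $|L|=n_2$ and $|U|\mid n_1$.

The integer $c=n_1/|U|$ now satisfies $c\equiv2\pmod{n_2}$ and $0<c<n_1/n_2\le s<n_2$. As $n_2\ge3$, this forces $c=2$. But $n_1$ is odd, a contradiction.
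\end{proof}

We also need two known facts, whose short proofs we include. The first is Benson's trace argument \cite{Be}, as used in \cite{Sw,DJ}. The second is due to Ott \cite{Ott}. A \emph{polarity} is an involutory automorphism of the incidence graph that exchanges points and lines.

\begin{lemma}\label{inv}
\textup{(1)} A collineation $g$ of order $2$ fixes a point or a line.

\textup{(2)} If $m=6$ and there is a polarity, then $3s$ is a square.
\end{lemma}

\begin{proof}
(1) We have $\tr(gM)=(s+1)^2+\sum_\theta\theta\chi_\theta(g)\equiv1\pmod s$, so $\tr(gM)\neq0$. Hence some point $p$ is equal to or collinear with $gp$. In the second case $g$ fixes the line joining $p$ and $gp$.

(2) Let $\pi$ be a polarity, and let $f$ be the number of edges it reverses. For a point $p$, the distance from $p$ to $\pi p$ is $1$, $3$ or $5$. The geodesic between them is unique, so $\pi$ reverses its middle edge. Conversely, for $i=0,1,2$, each reversed edge arises in this way from exactly $s^i$ points at distance $2i+1$ from their images. Thus $v=f(1+s+s^2)$, and $f=s^3+1$.

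Define a matrix $N_\pi$, indexed by the points, whose $(p,q)$ entry is $1$ if $p$ is incident with $\pi q$ and is $0$ otherwise. It is symmetric, $N_\pi^2=M$, and $\tr N_\pi=f$. Counting walks of length $3$ from $p$ to $\pi p$ gives $\tr N_\pi^3=f(2s+1)+fs$. The eigenvalue of $N_\pi$ on the constants is $s+1$, and the others lie in $\{0,\pm\sqrt s,\pm\sqrt{3s}\}$. So, for some integer $j$,
\[
(s^3+1)(2s+1)=\tr(N_\pi^3-sN_\pi)=(s+1)^3-s(s+1)+2sj\sqrt{3s}.
\]
This gives $j\sqrt{3s}=s(s^2-1)\ne0$, so $\sqrt{3s}$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(2)]
Let $B$ be the group and suppose $m\ge4$. Let $(s,t)$ be the order of the polygon. Either some element of $B$ exchanges points and lines, or $B$ is regular on both. In each case there are equally many points and lines, so $s=t$. By Feit and Higman \cite{FH}, $m\in\{4,6,8\}$, and $2st$ is a square if $m=8$. Hence $m\in\{4,6\}$.

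Let $J\le B$ be the subgroup of collineations, which has index at most $2$. By Lemma~\ref{inv}(1), $|J|$ is odd. Since $|B|\in\{v,2v\}$ and $J$ acts freely on the points, $|J|\in\{v,v/2\}$.

If $|J|=v$, then $v$ is odd, so $s$ is even. This contradicts Proposition~\ref{even}.

If $|J|=v/2$, then $|B|=v\equiv2\pmod4$, and $s$ is odd. For $m=4$ this is impossible, because $v=(s+1)(s^2+1)$. For $m=6$ we have $v=(s+1)(s^4+s^2+1)$, so $s\equiv1\pmod4$. An involution of $B$ lies outside $J$, so it is a polarity. But $3s\equiv3\pmod4$ is not a square, contradicting Lemma~\ref{inv}(2).
\end{proof}

\section{The classification}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $P$ be $A$-homogeneous. The degree of a letter $u$ in $\Gamma$ is the number of words of $\tilde R$ that begin with $u$. The bijection $uz\mapsto u^{-1}z^{-1}$ shows that $u$ and $u^{-1}$ have the same degree. Hence $\Gamma$ is regular. For $P_A(w)$ there are at most $k|A|$ edges, so the degree is at most $k$. Equality holds exactly when $P_A(w)$ is concise and $w$ is not a proper power.

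Let $\Delta$ be the component containing $x_e$, and let $B$ be its stabilizer in $A$. Then $B$ acts freely on the vertices of $\Delta$. Its orbits are $\Delta\cap X$ and, if it is non-empty, $\Delta\cap X^{-1}$.

(1) If $P$ is special, Theorem~\ref{C}(2) gives $m\le3$. If $m=2$, then $\Delta$ is a regular complete bipartite graph. If $m=3$, then $\Delta$ is the incidence graph of a projective plane. This plane has an odd number $v=s^2+s+1$ of points, and $|B|\in\{v,2v\}$. The subgroup of collineations in $B$ has index at most $2$ and acts freely on the points. So it has order $v$ and is point-regular.

Conversely, let $B$ be a finite group. Let $D=\{d_1,\dots,d_k\}$, with $k\ge3$, be either $B$ itself or a planar difference set in $B$. Form the bipartite graph on two copies of $B$ in which $b$ is joined to $b'$ when $b'\in bD$. This construction gives every $K_{k,k}$. By \cite{Br} it also gives every finite projective plane with a point-regular group.

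By Levin's theorem \cite{Le}, the equation $d_1qd_2q\cdots d_kq=e$ has a solution $q$ in a finite group $A\ge B$; one can take $A=B\wr\Z_k$. Put $g_0=e$, $g_j=g_{j-1}d_jq$ and $w=x_{g_0}x_{g_1}\cdots x_{g_{k-1}}$. The elements $d_jq$ are distinct, so $P_A(w)$ has $\cA=\cB=\emptyset$ and $\cQ=Dq$. Every component of its star graph is therefore the required graph. For $K_{3,3}$ we replace $w$ by $w^2$ to meet the length condition; this does not change the star graph.

(2) Suppose that $P_A(w)$ is special. An involution in $\cA$ would be contributed twice by the same subword of $w$, giving a multiple edge. Hence
\begin{equation}\label{noinv}
\cA\text{ contains no involution.}
\end{equation}

First suppose $\cQ\ne\emptyset$, and choose $q\in\cQ$. Every component meets $X$, so $A$ permutes the components transitively and $\nu=[A:B]$. The vertices of $\Delta$ are the letters $x_b$ and $x_{bq}^{-1}$ with $b\in B$.

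If $B$ preserves the two parts of $\Delta$, then the parts are its two orbits. So $\cA=\cB=\emptyset$ and $\cQ=Dq$ for some $D\subseteq B$, and $x_b$ is joined to $x_{b'q}^{-1}$ exactly when $b'\in bD$. This graph is complete bipartite exactly when $D=B$. It is the incidence graph of a projective plane exactly when $D$ is a planar difference set. This gives (b) and (a).

If $B$ does not preserve the parts, let $C$ be the index $2$ subgroup that does. Each part has $|B|$ vertices, an even number, so $m=2$. The parts are
\[
\{x_c:c\in C\}\cup\{x_{bq}^{-1}:b\in B\setminus C\}
\quad\text{and}\quad
\{x_b:b\in B\setminus C\}\cup\{x_{cq}^{-1}:c\in C\}.
\]
Reading off the neighbours of $x_e$ and of $x_q^{-1}$ gives (c).

Now suppose $\cQ=\emptyset$, so that $B$ is regular on the vertices of $\Delta$. If $m=3$, then $|B|=2v$ with $v$ odd, so $B$ contains a polarity. By Baer \cite{Ba}, every polarity of a finite projective plane maps some point to a line through that point. It therefore reverses an edge $\{x_g,x_h\}$. Then $g^{-1}h$ is an involution in $\cA$, contradicting \eqref{noinv}. Hence $m=2$ and $\cA=B\setminus C$, where $C$ is the subgroup of $B$ preserving the parts. The same description applies to the component of $x_e^{-1}$, with groups $B'$ and $C'$. Since $|B|=|B'|=2k$, we obtain (d).

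Conversely, $\cA,\cB,\cQ$ determine the $k$-regular graph $\Gamma$. In each of the cases (a)--(d) it consists of $\nu$ copies of the graph just described.
\end{proof}

\section{Largeness}

Write $[u]$ for the component of $\Gamma$ containing the letter $u$. We define a $2$-complex $K(P)$, essentially the polyhedron of \cite{EV,CW22}. Its vertices are the components of $\Gamma$. Each generator $x$ is an edge from $[x^{-1}]$ to $[x]$. If $uu'$ is a cyclic subword of a relator, then $[u]=[u'^{-1}]$. So each relator is a closed path, and we attach a $2$-cell along it. If $P$ is concise and no relator is a proper power, the link of a vertex is the corresponding component of $\Gamma$.

Identifying all $\nu$ vertices of $K(P)$ gives the presentation complex of $P$. So if $K_1,\dots,K_c$ are the components of $K(P)$, the group defined by $P$ is
\begin{equation}\label{split}
G\cong\pi_1K_1*\dots*\pi_1K_c*F_{\nu-c}.
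\end{equation}

\begin{proof}[Proof of Theorem~\ref{D}]
(1) Choose a proper colouring $\sigma$ of the vertices of $\Gamma$ by $\{0,1\}$. Let $W=\langle\beta,\gamma\mid\beta^2,\gamma^2,(\gamma\beta)^k\rangle$ be the dihedral group of order $2k$. For each letter $u$ put
\[
\phi(u)=\beta^{\sigma(u^{-1})}\,\gamma\,\beta^{\sigma(u)}.
\]
Then $\phi(u^{-1})=\phi(u)^{-1}$. For a relator $u_1\cdots u_k$ we have $\sigma(u_j)+\sigma(u_{j+1}^{-1})=1$, with indices modulo $k$. Therefore
\[
\phi(u_1\cdots u_j)=\beta^{\sigma(u_1^{-1})}(\gamma\beta)^j\beta^{\sigma(u_{j+1}^{-1})}\qquad(0\le j\le k).
\]
The case $j=k$ shows that $\phi$ defines a homomorphism $G\to W$. The $k$ prefixes with $0\le j<k$ have distinct images, since these lie in distinct left cosets of $\langle\beta\rangle$.

Every $K_i$ contains a relator. If $K_i$ has one vertex, all prefixes of that relator are loops, so $|\phi(\pi_1K_i)|\ge k\ge3$. If $K_i$ has two vertices, two of these $k$ prefixes end at the same vertex, so $\phi(\pi_1K_i)\ne1$.

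Now apply \eqref{split}. If $\nu-c\ge2$, then $G$ maps onto $F_2$. If $\nu-c=1$, some $K_i$ has two vertices, and $G$ maps onto $W_1*\Z$ with $W_1$ finite and non-trivial. If $\nu=c\ge2$, then $G$ maps onto $W_1*W_2$ with both factors finite of order at least $3$. All these quotients have a non-abelian free subgroup of finite index. Hence $G$ is large.

(2) We may assume that $P$ is concise. The hypothesis gives $1/m+2/k<1$, so $G$ is non-elementary hyperbolic (see \cite[proof of Theorem 2]{EV} and \cite[\S2.4]{CW22}).

Form a $2$-dimensional orbihedron with one vertex and one loop for each generator. For each relator $z^p$ with root $z$, attach along $z$ the quotient of a $k$-gon by a rotation of order $p$. The fundamental group of this orbihedron is $G$. Divide each $k$-gon into $k$ unit squares by joining its centre to the midpoints of its sides.

In the local developments, the link of the original vertex is $\Gamma$. The link of an edge midpoint is a graph $K_{2,d}$, and the link of a centre is a $k$-cycle. None of these has a cycle of length less than $4$, so the orbihedron is non-positively curved. It is therefore developable, and $G$ acts properly and cocompactly on a CAT(0) square complex \cite[II.5.6 and III.$\mathcal C$.4.17]{BH}. By Agol \cite[Theorem 1.1 and Corollary 1.2]{Ag}, a non-elementary hyperbolic group with such an action is large and linear.
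\end{proof}

\section{The group $H$ is virtually arithmetic}

\subsection{A quaternion algebra}

The algebra and the elements $\alpha_i$ below come from the constructions of quaternionic lattices by Stix and Vdovina \cite{SV} and by Rungtanapirom, Stix and Vdovina \cite{RSV}. We prove the facts we need. The new step is to embed $H$ using a semilinear automorphism that exchanges the two trees.

Write $\F_9=\F_3(\delta)$ with $\delta^2=\delta+1$. Then $\delta^4=-1$ and $\delta^7=\delta-1$. Let $O$ be the skew polynomial ring over $\F_9$ in a variable $\Phi$, with $\Phi\xi=\xi^3\Phi$ for $\xi\in\F_9$. Its centre is $\F_3[T]$, where $T=\Phi^2$, and $1,\delta,\Phi,\delta\Phi$ is a basis of $O$ over the centre. Put $E=\F_3(T)$ and $\cD=O\otimes_{\F_3[T]}E$. This is a quaternion algebra over $E$. It is a division algebra because $O$ is a domain.

For $i\in\Z_8$ put $\alpha_i=1+\delta^i\Phi$. Its reduced norm is
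\begin{equation}\label{norm}
\alpha_i\alpha_{i+4}=1-(-1)^iT.
\end{equation}
Direct multiplication also gives
\begin{equation}\label{sq}
\alpha_0\alpha_1=1+(1+\delta)\Phi+\delta^3T=\alpha_7\alpha_4.
\end{equation}

Let $a_i$ be the automorphism $z\mapsto\alpha_iz\alpha_i^{-1}$ of $\cD$. Let $\tau$ be the ring automorphism of $\cD$ that fixes $\F_9$ and sends $\Phi$ to $\delta\Phi$. It preserves $O$, and it satisfies $\tau(T)=-T$ and $\tau(\alpha_i)=\alpha_{i+1}$. Let $\Sigma=\langle a_0,\tau\rangle$, a group of ring automorphisms of $\cD$. By \eqref{norm}, \eqref{sq} and conjugation by $\tau$,
\begin{equation}\label{rel}
\tau^8=1,\qquad \tau a_i\tau^{-1}=a_{i+1},\qquad a_i^{-1}=a_{i+4},\qquad a_ia_{i+1}a_ia_{i+3}=1.
\end{equation}
The automorphism $\tau^2$ is conjugation by $\delta^{-1}$, whereas $\tau$ is not $E$-linear. So $\Sigma^+=\langle a_0,\dots,a_7,\tau^2\rangle$ has index $2$ in $\Sigma$ and lies in $\cD^\times/E^\times$.

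For $\varepsilon=\pm1$, let $E_\varepsilon$ be the completion of $E$ at $T=\varepsilon$, with valuation ring $R_\varepsilon$. The quotient $O/(T-\varepsilon)O$ is a quaternion algebra over $\F_3$, so it is isomorphic to $M_2(\F_3)$. Lifting idempotents gives $O_\varepsilon:=O\otimes R_\varepsilon\cong M_2(R_\varepsilon)$.

Let $\mathcal T_\varepsilon$ be the Bruhat--Tits tree of maximal orders of $\cD\otimes E_\varepsilon$; it is $4$-regular. If $\alpha\in O$ is not divisible by $T-\varepsilon$, then the distance from $O_\varepsilon$ to $\alpha O_\varepsilon\alpha^{-1}$ is the valuation of the reduced norm of $\alpha$ at $T=\varepsilon$.

The automorphism $\tau$ extends to isomorphisms $\cD\otimes E_\varepsilon\to\cD\otimes E_{-\varepsilon}$ that carry $O_\varepsilon$ to $O_{-\varepsilon}$. Thus $\Sigma$ acts on the square complex
\[
Y=\mathcal T_1\times\mathcal T_{-1}.
\]
Here $\tau$ exchanges the factors and fixes the vertex $o=(O_1,O_{-1})$.

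\begin{lemma}\label{nbr}
The vertices $a_io$, for $i\in\Z_8$, are the eight neighbours of $o$.
\end{lemma}

\begin{proof}
Let $\varepsilon=(-1)^i$. By \eqref{norm}, $a_i$ moves $O_\varepsilon$ to a neighbour and fixes $O_{-\varepsilon}$. Let $j\ne i$ have the same parity as $i$. The coefficient of $\Phi$ in $\alpha_{i+4}\alpha_j$ is the non-zero constant $\delta^j-\delta^i$. So this product is not divisible by $T-\varepsilon$, and its norm has valuation $2$. Hence $a_i^{-1}a_jo\ne o$.
\end{proof}

Let $\mathbf G$ be the automorphism group of the $E$-algebra $\cD$, embedded in $\mathrm{GL}_4$ by the basis above. It is a form of $\mathrm{PGL}_2$, with $\mathbf G(E)=\cD^\times/E^\times$. Let $S$ consist of the two places $T=\pm1$, and let $E_S\subset E$ be the ring of functions with no poles outside $S$. Put $\Lambda=\mathbf G(E)\cap\mathrm{GL}_4(E_S)$.

\begin{lemma}\label{arith}
Let $L\le\Sigma^+$ have finitely many orbits on the vertices of $Y$. Then $L$ is a finite index subgroup of $\Lambda$, and every non-trivial normal subgroup of $L$ has finite index.
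\end{lemma}

\begin{proof}
For a basis element $z$, the product $\alpha_iz\alpha_{i+4}$ has degree at most $3$ in $\Phi$. So the matrix entries of $a_i$ have the form $(c+c'T)/(1-(-1)^iT)$ with $c,c'\in\F_3$. These functions have no pole outside $S$, including at infinity. The same holds for $a_i^{-1}=a_{i+4}$, and the matrix of $\tau^2$ is constant. Hence $\Sigma^+\le\Lambda$.

The ring $E_S$ is discrete in $E_1\times E_{-1}$, since a function without poles is constant. So $\Lambda$ is discrete in $\mathrm{PGL}_2(E_1)\times\mathrm{PGL}_2(E_{-1})$, and its vertex stabilizers in $Y$ are finite. Since $L$ has finitely many orbits on $\Lambda o$, it has finite index in $\Lambda$.

We now use Margulis' normal subgroup theorem \cite[Chapter VIII, Theorem (A)]{Ma}. It applies to a connected absolutely almost simple group over a global function field and a finite set $S$ of places at which the local ranks sum to at least $2$. It states that every normal subgroup of an $S$-arithmetic subgroup is central in the algebraic group or has finite index. Here both local ranks are $1$, and $\mathbf G$ has trivial centre.
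\end{proof}

\begin{lemma}\label{cent}
The group $\Sigma$ is residually finite and does not contain $F_2\times\Z$.
\end{lemma}

\begin{proof}
Both properties are commensurability invariants, so it suffices to consider $\Sigma^+$. This group is finitely generated and linear, hence residually finite.

Suppose that $g,h\in\cD^\times$ commute modulo $E^\times$, and that $g$ has infinite order modulo $E^\times$. Taking reduced norms gives $gh=\pm hg$, so $h$ commutes with $g^2$. Since $g^2\notin E$, its centralizer in $\cD$ is the field $E(g^2)$. So elements of infinite order in $\Sigma^+$ have abelian centralizers.
\end{proof}

\subsection{The embedding}

\begin{lemma}\label{cover}
Let $P$ be a concise presentation of a group $G$. Suppose that its relators have length $4$ and are not proper powers, that its star graph components are $K_{4,4}$, and that $K=K(P)$ is connected. Let $\psi:G\to\Sigma$ be a homomorphism. Suppose that, at each vertex of $K$, the map $u\mapsto\psi(u)o$ is a bijection from the letters starting there to the neighbours of $o$. Then there is a $\psi$-equivariant isomorphism from the universal cover $\tilde K$ to $Y$. In particular, $\psi$ is injective on $\pi_1K$.
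\end{lemma}

\begin{proof}
For an edge path $p$ from the base vertex of $K$, send the endpoint of its lift to $\psi(p)o$. This is well defined and equivariant. By hypothesis it extends to a map of $1$-skeleta that is bijective on the edges at each vertex.

The boundary of a square is sent to a closed path of length $4$ without backtracking. In a product of trees, such a path bounds a unique square. So we obtain a combinatorial map $\tilde K\to Y$. On each vertex link it is a graph morphism $K_{4,4}\to K_{4,4}$ that is bijective on vertices, hence an isomorphism. The map is therefore a covering. Since $Y$ is simply connected, it is an isomorphism. Finally, $\pi_1K$ acts freely on $\tilde K$, so $\psi$ is injective on it.
\end{proof}

\begin{prop}\label{H}
The assignment
\[
\psi(x_0)=a_0\tau,\qquad\psi(x_1)=a_5\tau^3,\qquad\psi(x_2)=a_4\tau,\qquad\psi(x_3)=a_1\tau^3
\]
embeds $H$ in $\Sigma$ as a torsion-free group acting simply transitively on the vertices of $Y$. The subgroup $H^+=\psi^{-1}(\Sigma^+)$ has index $2$ and is $S$-arithmetic. Every finite index subgroup of $H$ is just-infinite.
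\end{prop}

\begin{proof}
The defining relations of $H$ are $x_{i+2}x_i^2=x_{i+1}$. From \eqref{rel} we have
\[
a_{j+3}a_ja_{j+1}=a_{j+4}=a_{j+1}a_ja_{j+3}.
\]
Moving the powers of $\tau$ to the right, we find
\begin{align*}
\psi(x_2)\psi(x_0)^2&=a_4a_1a_2\tau^3=a_5\tau^3, &
\psi(x_3)\psi(x_1)^2&=a_1a_0a_3\tau^9=a_4\tau,\\
\psi(x_0)\psi(x_2)^2&=a_0a_5a_6\tau^3=a_1\tau^3, &
\psi(x_1)\psi(x_3)^2&=a_5a_4a_7\tau^9=a_0\tau.
\end{align*}
So $\psi$ is a homomorphism. The images of $x_0^{-1},x_1^{-1},x_2^{-1},x_3^{-1}$ are
\[
a_3\tau^{-1},\qquad a_6\tau^{-3},\qquad a_7\tau^{-1},\qquad a_2\tau^{-3}.
\]
Each $a_i$ thus occurs exactly once among the images of the eight letters. Since $\tau o=o$, Lemma~\ref{nbr} shows that the eight letters send $o$ to its eight neighbours.

In the star graph, $x_i$ is joined to $x_{i\pm1}$, $x_i^{-1}$ and $x_{i+2}^{-1}$, and $x_i^{-1}$ is joined to $x_{i\pm1}^{-1}$. This graph is $K_{4,4}$, so $K(P)$ is the presentation complex. By Lemma~\ref{cover}, $\psi$ is injective and $Y$ is the universal cover of this complex. Hence $H$ is simply transitive on the vertices of $Y$. It is torsion-free because $Y$ is contractible.

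Since $\psi(x_0)\notin\Sigma^+$, the subgroup $H^+$ has index $2$. It is $S$-arithmetic by Lemma~\ref{arith}. Let $H_1\le H$ have finite index, and let $N\ne1$ be normal in $H_1$. As $H$ is torsion-free, $N\cap H^+\ne1$. Lemma~\ref{arith}, applied to $\psi(H_1\cap H^+)$, shows that $N$ has finite index in $H_1$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{E}}

\begin{proof}[Proof of Theorem~\ref{A}]
The statements about $H$ are Proposition~\ref{H}. The groups in (ii) and (iii) are just-infinite, so the three cases are mutually exclusive.

By Theorem~\ref{B}(1), $m\in\{2,3\}$. By Theorem~\ref{D}, the group is then large unless $(m,k,\nu)$ is $(3,3,1)$ or $(2,4,1)$. Recall that $\Gamma$ has $2|A|$ vertices and is regular of some degree $d$ with $3\le d\le k$.

In the case $(3,3,1)$ we have $d=3$, so $\Gamma$ has $14$ vertices and $A\cong\Z_7$. Then (L1) gives (ii).

In the case $(2,4,1)$ we have $\Gamma=K_{d,d}$ with $d=|A|\in\{3,4\}$. If $|A|=3$, the relators form one or three classes up to cyclic permutation and inversion. Each class contributes the same number of edges, namely $1$, $2$ or $4$. The total cannot be $9$. Hence $|A|=4=k$, the presentation is concise, and $w$ is not a proper power. If $A$ is cyclic, (L3) gives (i) or (iii).

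It remains to treat the Klein four-group $A=\{e,a,b,c\}$. Statement \eqref{noinv} excludes cases (c) and (d) of Theorem~\ref{B}(2). So $\cA=\cB=\emptyset$ and $\cQ=A$. After inverting, cyclically permuting and translating $w$, and naming $a,b,c$ suitably, we have $w=x_ex_ex_ax_{ab}$. Setting $x_g=gyg^{-1}$ identifies $G_A(w)$ with an index $4$ subgroup of
\[
G_A(w)\rtimes A=(A*\langle y\rangle)/\langle\!\langle\, y^2aybyc\,\rangle\!\rangle .
\]

Consider the index $2$ subgroup of this group in which the exponent sum of $y$ is even. Write $z=y^2$, $g'=ygy^{-1}$ and $A'=yAy^{-1}$. By Reidemeister--Schreier rewriting, the subgroup is the quotient of $A*A'*\langle z\rangle$ by the two relators
\[
zab'zc\qquad\text{and}\qquad za'zbc'.
\]
Map it to $A*\langle\iota\mid\iota^2\rangle$ by the identity on $A$ and by
\[
z\mapsto\iota a,\qquad a'\mapsto\iota c\iota,\qquad b'\mapsto\iota b\iota,\qquad c'\mapsto\iota a\iota .
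\]
The two relators map to $bac=1$ and to $\iota a\iota(cab)\iota a\iota=1$. So this is a well-defined surjection onto the large group $A*\Z_2$. Largeness is a commensurability invariant, so $G_A(w)$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
By Proposition~\ref{H} and Lemma~\ref{cent}, $H$ is residually finite and contains no $F_2\times\Z$.

Let $(q_1,q_2,q_3,q_4)$ be an ordering of $1,3,5,7$, and consider $P_8(x_0x_{q_1}x_{q_1+q_2}x_{q_1+q_2+q_3})$. Its star graph joins $x_i$ to $x_j^{-1}$ whenever $j-i$ is odd, so it consists of two copies of $K_{4,4}$. The complex $K$ is connected and has two vertices. The letters starting at a given vertex are the $x_i$ with $i$ of one parity and the $x_j^{-1}$ with $j$ of the other parity. By \eqref{split}, the group is $\pi_1K*\Z$. It has index $8$ in its shift extension
\[
\langle x,t\mid t^8,\ xt^{q_1}xt^{q_2}xt^{q_3}xt^{q_4}\rangle .
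\]
Replacing $x$ by $xt^{2j}$ adds $2j$ to every $q_i$. This does not change the isomorphism type of the shift extension, and nor does a cyclic permutation of the $q_i$.

The ordering $(1,7,3,5)$ gives $G_8(x_0x_1x_0x_3)$. By \eqref{rel}, the assignment $x_i\mapsto a_i$ defines a homomorphism from this group to $\Sigma$. At each vertex of $K$, the outgoing letters are sent bijectively to $a_0,\dots,a_7$. By Lemmas~\ref{nbr} and~\ref{cover}, $\pi_1K$ embeds in $\Sigma$.

Free products preserve residual finiteness, so $\pi_1K*\Z$ is residually finite. By the Kurosh subgroup theorem, a subgroup $F_2\times\Z$ of it would be conjugate into a free factor, which Lemma~\ref{cent} excludes.

Adding $4$ or $6$ to $(1,7,3,5)$ gives a cyclic permutation of $(1,5,3,7)$ or $(1,3,7,5)$, respectively. These orderings define $G_8(x_0x_1x_6x_1)$ and $G_8(x_0x_1x_4x_3)$. Both groups are thus commensurable with $G_8(x_0x_1x_0x_3)$. So they are residually finite and contain no $F_2\times\Z$.

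It remains to prove residual finiteness in the other cases. A non-Euclidean special cyclic presentation has $k\ge4$, since $m\le3$. Its group is linear by Theorem~\ref{D}(2), and hence residually finite.

For the Euclidean cases it suffices to check (L1)--(L5). The group in (L1) embeds in $\mathrm{PGL}_3$ over a local field \cite{CMSZ}, which settles (L1) and (L2). The groups in (L3) other than $H$, and those in (L5), are residually finite by their descriptions.

This leaves $G_8(x_0x_1x_4x_1)=\pi_1K*\Z$. Send $x_i\mapsto y_i$ and $x_{i+4}\mapsto y_i^{-1}$ for $0\le i\le3$. Each relator is sent to a cyclic permutation of some $(y_jy_{j+1}y_j^{-1}y_{j+1})^{\pm1}$ with $j\in\Z_4$. So $K$ maps to the presentation complex of $P_4(y_0y_1y_0^{-1}y_1)$. After the reindexing $j\mapsto1-j$, this is the complex of $P_4(x_0x_1^{-1}x_0x_1)$ from (L3), whose link is $K_{4,4}$. The map is bijective on the edges at each vertex, so it is a covering, as in Lemma~\ref{cover}. Hence $\pi_1K$ embeds in a residually finite group, and $\pi_1K*\Z$ is residually finite.
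\end{proof}

\end{document}
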